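\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\title[Counting primitive actions of linear groups]{A short proof of the Gelander--Glasner dichotomy for primitive linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\N}{{\mathbf{N}}}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\C}{{\mathbf{C}}}
\renewcommand{\P}{{\mathbf{P}}}
\newcommand{\action}{\curvearrowright}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Mat}{Mat}
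\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Gelander and Glasner proved that a countable primitive linear group has a single faithful quasiprimitive action if it is of affine or diagonal type, and uncountably many faithful primitive actions if it is nontorsion and of almost simple type. This note gives a short, self-contained proof. It uses one ping-pong table with two sets, and needs neither proximal elements nor an inductive construction of prodense subgroups. In the almost simple case it produces $2^{\aleph_0}$ actions, distinct even up to automorphisms of the group.
\end{abstract}

\maketitle

\section{Introduction}

A transitive action $\Gamma \action \Gamma/\Delta$ is {\it primitive} when $\Delta$ is a maximal subgroup, and it is faithful when $\Delta$ contains no nontrivial normal subgroup of $\Gamma$. A group having an action with both properties is a {\it primitive group}. Countable groups are assumed to be infinite throughout.

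Finite primitive groups are described by the Aschbacher--O'Nan--Scott theorem. For countable linear groups, Gelander and Glasner \cite{GG:Primitive} found a description in terms of three types: {\it affine}, {\it diagonal} and {\it almost simple}. They then showed in \cite{GG:AOS} that the type governs the number of faithful primitive actions. There is one such action for the first two types, and there are uncountably many for the third. See \cite{GGS} for a survey.

The difficult case is the almost simple one, where \cite{GG:AOS} relies on the main construction of \cite{GG:Primitive}. That construction starts from a strongly irreducible representation with very proximal elements, supplied by Breuillard and Gelander \cite{BG}; such a representation is hard to obtain when the Zariski closure is disconnected. An infinite ping-pong tuple is then built by induction, so that the group it generates meets every coset of every nontrivial normal subgroup, and every double coset of an auxiliary subgroup. Uncountability comes from a diagonal argument. Later Gelander and Meiri \cite{GM} used unipotent elements to construct $2^{\aleph_0}$ maximal subgroups of $\SL_n(\Z)$, $n\ge 3$. Akhmedov \cite{Akh} showed by descriptive set theory that a countable group with uncountably many maximal subgroups always has $2^{\aleph_0}$ of them.

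Our proof uses none of these results, and rests on two observations. First, it is enough to fix two sets $U,W$ and consider {\it all} the elements $s$ with $s^{\pm1}W\subset U$. If they generate the group and meet every nontrivial normal subgroup, then the powers of one further element turn them into explicit generators of the subgroups we need (Lemma \ref{lem:criterion}). Second, these elements need not contract towards a point. A subspace of the least possible dimension serves equally well, so no proximality has to be arranged. Groups that are disconnected or infinitely generated require no separate treatment.

The plan of combining Tits' ping-pong \cite{Tits} with Zorn's lemma is due to Margulis and Soifer \cite{MS}. Invariant highest weights are used to handle disconnected groups in \cite[Section 4]{BG}. Limit matrices of minimal rank are a familiar tool in the theory of linear semigroups \cite{GoM,AMS}. Obtaining $2^{\aleph_0}$ subgroups from a sequence of incompatible binary choices is an idea found in \cite{GM}. For the affine and diagonal types we give the standard argument, essentially that of \cite[Section 2]{GGS}.

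\section{The three types of primitive groups}

\subsection{Groups of affine and diagonal type}
\begin{definition}
Let $M$ be a countable group, and let $\Inn(M)\le\Delta\le\Aut(M)$ leave no proper nontrivial subgroup of $M$ invariant. The group $\Gamma=\Delta\ltimes M$ is of {\it affine type} if $M$ is abelian, and of {\it diagonal type} otherwise. Its {\it affine action} is the action on $M$ in which $M$ acts by left translations and $\Delta$ by automorphisms.
\end{definition}

The affine action is faithful. It is also primitive, since a subgroup containing the stabilizer $\Delta$ has the form $\Delta\ltimes M_0$ with $M_0\le M$ invariant under $\Delta$.

\begin{example}
The group $\Q^*\ltimes\Q$ is of affine type. For a countable simple group $S$, the group $S\times S\cong\Inn(S)\ltimes S$ is of diagonal type.
\end{example}

\subsection{Groups of almost simple type}\label{sec:AS}
\begin{definition}
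A primitive group $\Gamma$ is of {\it almost simple type} if it can be embedded in some $\GL_r(K)$, with $K$ algebraically closed, in the following way. The identity component $G$ of its Zariski closure is a direct product of isomorphic simple center-free algebraic groups, and conjugation by $\Gamma$ permutes the factors transitively.
\end{definition}

\begin{example}
The groups $\PSL_n(\Z)$ and $\PSL_n(\Q)$, $n\ge2$, are of this type. So is the wreath product $\PSL_2(\Q)\wr\Z/2\Z$, for which $G$ has two factors.
\end{example}

\subsection{The classification}
Every countable primitive linear group belongs to one of the three types. This is the elementary half of \cite[Theorem 1.9]{GG:Primitive}. It explains why the theorem below is called a dichotomy, and plays no part in the proof.

\section{The main theorem}

\begin{definition}
An action is {\it quasiprimitive} if each normal subgroup that acts nontrivially is transitive. Two actions $\Gamma\action\Omega$ and $\Gamma\action\Omega'$ are {\it isomorphic} if there are a bijection $f:\Omega\to\Omega'$ and an automorphism $\varphi$ of $\Gamma$ with $f(\gamma\omega)=\varphi(\gamma)f(\omega)$ for all $\gamma,\omega$.
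\end{definition}

Primitive actions are quasiprimitive: if $\Delta$ is maximal and $N$ is normal, then $N\Delta$ is either $\Delta$ or $\Gamma$.

\begin{theorem}
Let $\Gamma$ be a countable primitive linear group. In positive characteristic, suppose that $\Gamma$ has an element of infinite order.
\begin{enumerate}
\item If $\Gamma$ is of affine or diagonal type, then every faithful quasiprimitive action of $\Gamma$ is isomorphic to the affine action, and in particular is primitive.
\item If $\Gamma$ is of almost simple type, then it has $2^{\aleph_0}$ pairwise nonisomorphic faithful primitive actions on a countable set.
\end{enumerate}
\end{theorem}

\begin{remark}
Allowing the automorphism $\varphi$ makes (2) stronger, and is unavoidable in (1). Indeed, for $S=\PSL_2(\Q)$, the diagonal and the graph of an outer automorphism are nonconjugate subgroups of $S\times S$, and each is a stabilizer in a faithful primitive action.
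\end{remark}

\begin{remark}
Besides the basic structure of semisimple groups \cite{Hum}, we use the following classical facts.
\begin{itemize}
\item (Chevalley, \cite[\S31]{Hum}.) Over an algebraically closed field, the irreducible rational representations of a connected semisimple group are classified by their highest weights, and every dominant character of a maximal torus occurs.
\item (Burnside, \cite[Chapter 1]{Weh}.) If $K$ is algebraically closed, an irreducible subgroup of $\GL_d(K)$ spans $\Mat_d(K)$.
\item (Jordan--Schur, \cite[Chapter 9]{Weh}.) A torsion linear group in characteristic zero is virtually abelian.
\item (Tits, \cite[Lemma 4.1]{Tits}.) If $\lambda\neq0$ lies in a finitely generated field and is not a root of unity, then that field embeds in a local field in which $|\lambda|\ne1$.
\end{itemize}
\end{remark}

\begin{proof}[Proof of (1)]
Let $c:\Gamma\to\Aut(M)$ be the conjugation action and $C$ its kernel. As $\Inn(M)\le\Delta$, we have $c(\Gamma)=\Delta=c(\Delta)$, so $C$ is nontrivial. Let $\Gamma\action\Omega$ be faithful and quasiprimitive, and let $L$ be the stabilizer of a point $\omega$. Both $M$ and $C$ are transitive, so $\Gamma=ML=CL$, and hence $c(L)=\Delta$. An element of $M\cap L$ fixes every point of $C\omega=\Omega$, and is therefore trivial.

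Thus $m\mapsto m\omega$ identifies $M$ with $\Omega$. Under this identification $M$ acts by left translations and $l\in L$ acts as $c(l)$. So the given action and the affine action have the same image in $\Sym(M)$. Both are faithful, so they differ by an automorphism of $\Gamma$.
\end{proof}

For (2) we need two lemmas. The first contains all of the group theory.

\begin{lemma}\label{lem:criterion}
Let a countable group $\Gamma$ act on a set, let $U\ne\emptyset$ and $W$ be disjoint subsets, and put
$$Y=\{s\in\Gamma \ | \ sW\subset U \text{ and } s^{-1}W\subset U\}.$$
Suppose that
\begin{enumerate}
\item[(a)] $Y$ generates $\Gamma$,
\item[(b)] $Y$ meets every nontrivial normal subgroup of $\Gamma$,
\item[(c)] some $a\in\Gamma$ satisfies $a^nU\subset W$ for all $n\ne0$.
\end{enumerate}
Then $\Gamma$ has $2^{\aleph_0}$ pairwise nonisomorphic faithful primitive actions.
\end{lemma}

\begin{proof}
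List $Y$ as $s_1,s_2,\ldots$, with repetitions allowed. For $i\in\N=\{1,2,\ldots\}$ put
$$\delta_i=a^{2i+1}s_i\,a^{-2i},\qquad \eta_i=a^{1-3i}s_1\,a^{3i}.$$
Given $I\subset\N$, let $\Sigma_I$ be generated by all the $\delta_i$, the $\eta_i$ with $i\in I$, and the $a\eta_i$ with $i\notin I$.

We claim that $a\notin\Sigma_I$. Each generator is written as $a^psa^{-q}$ with $s\in Y$. The integers $p,q$ occurring in the whole list are pairwise distinct, and none is $0$ or $1$. Since $Y=Y^{-1}$, a nonempty reduced word $w$ in the generators therefore satisfies
$$a^{-1}w=a^{n_0}t_1a^{n_1}\cdots t_la^{n_l},\qquad t_j\in Y,\quad n_0,\ldots,n_l\ne0.$$
The same holds for the empty word, with $l=0$. Reading from the right, we see that $a^{-1}w$ maps $U$ into $W$. Hence $w\ne a$.

By Zorn's lemma, choose a subgroup $M_I\ge\Sigma_I$ maximal subject to $a\notin M_I$. A larger subgroup contains $a$ and every $\delta_i$, hence $Y$, and so equals $\Gamma$ by (a). Thus $M_I$ is a maximal subgroup. If it contained a nontrivial normal subgroup $N$ of $\Gamma$, then (b) would give some $s_i\in N$, and we would get
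$$a=\delta_i\cdot a^{2i}s_i^{-1}a^{-2i}\in M_I.$$
So the action $\Gamma\action\Gamma/M_I$ is faithful and primitive.

Finally, $M_I$ cannot contain both $\eta_i$ and $a\eta_i$, so $I=\{i \ | \ \eta_i\in M_I\}$. If the actions on $\Gamma/M_I$ and $\Gamma/M_J$ are isomorphic, then $\varphi(M_I)=M_J$ for some $\varphi\in\Aut(\Gamma)$, and
$$I=\{i \ | \ \varphi(a)^{1-3i}\varphi(s_1)\varphi(a)^{3i}\in M_J\}.$$
Hence $I$ is determined by $J$ and the pair $(\varphi(a),\varphi(s_1))\in\Gamma^2$. Each isomorphism class thus accounts for at most countably many of the $2^{\aleph_0}$ sets $I$.
\end{proof}

The second lemma consists of two routine estimates. Let $k$ be any field with an absolute value, and give $k^d$ the maximum norm. For a matrix $T$ let $\|T\|$ be the sum of the absolute values of its entries, so that $\|Tv\|\le\|T\|\|v\|$. For a subspace $A\le k^d$ and $\eps>0$ put
$$A_\eps=\{[v]\in\P(k^d) \ | \ \dist(v,A)<\eps\|v\|\}.$$

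\begin{lemma}\label{lem:estimates}
{\rm(i)} If invertible matrices $T_n$ converge to $T\ne0$, and $\eps>0$, then for all large $n$ the matrix $T_n$ maps the complement of $(\ker T)_\eps$ into $(\im T)_\eps$.

{\rm(ii)} If $T$ is invertible and $A,R$ are subspaces with $TA\cap R=0$, then $T(A_\eps)\cap R_\eps=\emptyset$ for all small $\eps$.
\end{lemma}

\begin{proof}
(i) Choose $S$ with $TST=T$. Then $v-STv\in\ker T$, so for $[v]\notin(\ker T)_\eps$ we have $\|Tv\|\ge b\|v\|$, where $b=\eps/\|S\|$. With $e_n=\|T_n-T\|$, this gives
$$\|T_nv\|\ge(b-e_n)\|v\|,\qquad \dist(T_nv,\im T)\le e_n\|v\|.$$
It remains to note that $e_n<\eps(b-e_n)$ for large $n$.

(ii) Choose $S$ vanishing on $R$ such that $1-ST$ vanishes on $A$. If $[v]\in A_\eps$ and $[Tv]\in R_\eps$, then
$$\|v\|\le\|(1-ST)v\|+\|S(Tv)\|\le\eps\big(\|1-ST\|+\|S\|\|T\|\big)\|v\|,$$
which is impossible for small $\eps$.
\end{proof}

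\begin{proof}[Proof of (2)]
Let $\Gamma\le\GL_r(K)$ and $G$ be as in Section \ref{sec:AS}, and give $\Gamma$ the Zariski topology. The normal subgroup $\Gamma^0=\Gamma\cap G$ is open and of finite index in $\Gamma$, and it is dense in $G$. In particular $\Gamma$ is not virtually abelian. So $\Gamma^0$ contains an element $h$ of infinite order, by hypothesis or by the Jordan--Schur theorem.

Let $N$ be a nontrivial normal subgroup of $\Gamma$. It is infinite, being transitive in a faithful action of the infinite group $\Gamma$. The identity component of its closure is then a nontrivial connected normal subgroup of $G$, that is, a product of some of the simple factors. It is normalized by $\Gamma$, so it is all of $G$. As $\Gamma^0$ is open, we conclude:
\begin{equation}\label{eqn:normal}
\overline{N}\supset G,\text{ and $N$ meets every dense open subset of $\Gamma$.}
\end{equation}
We now construct an action to which Lemma \ref{lem:criterion} applies.

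\subsubsection*{First step: a projective representation}
Fix a Borel subgroup of $G$ and a maximal torus in it. Let $\pi:G\to\GL_d(K)$ be the irreducible representation whose highest weight is the sum of the positive roots. Since $G$ is perfect and $\pi$ is nontrivial, $\det\pi=1$ and $d>1$.

Up to an inner automorphism of $G$, conjugation by $\gamma\in\Gamma$ preserves the Borel subgroup and the torus, and so permutes the positive roots. Twisting $\pi$ by $\gamma$ therefore does not change its highest weight. Hence there is $\tilde\gamma\in\GL_d(K)$ with
$$\tilde\gamma\,\pi(g)\,\tilde\gamma^{-1}=\pi(\gamma g\gamma^{-1})\qquad\forall g\in G.$$
By Schur's lemma $\tilde\gamma$ is unique up to a scalar, so $\gamma\mapsto[\tilde\gamma]$ is a homomorphism $\Gamma\to\PGL_d(K)$. Fix these matrices, taking $\tilde\gamma=\pi(\gamma)$ for $\gamma\in\Gamma^0$. The elements of $\Gamma^0$ with scalar image form a normal subgroup of $\Gamma$. It is trivial by (\ref{eqn:normal}), because $\pi(G)$ does not consist of scalars. In particular $\tilde h$ has infinite order.

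For every nonzero linear form $\ell$ on $\Mat_d(K)$,
\begin{equation}\label{eqn:form}
\{x\in\Gamma \ | \ \ell(\tilde x)\ne0\}\text{ is open and dense in }\Gamma.
\end{equation}
Indeed, fix a coset $\gamma\Gamma^0$. The regular function $g\mapsto\ell(\tilde\gamma\pi(g))$ on the irreducible variety $G$ is nonzero by Burnside's theorem. So it is nonzero on a dense open subset of $\Gamma^0$, whose translate by $\gamma$ is the part of our set lying in $\gamma\Gamma^0$.

\subsubsection*{Second step: an absolute value}
Let $E_0\subset K$ be the field generated by the entries and eigenvalues of $\tilde h$. It embeds in a local field $k_0$ so that $\{\tilde h^n \ | \ n\in\Z\}$ is unbounded. If some eigenvalue is not a root of unity, this follows from Tits' lemma. Otherwise a power of $\tilde h$ is unipotent of infinite order; then the characteristic is zero, and any embedding in $\C$ will do.

Extend the absolute value to the algebraic closure $k$ of $k_0$. Let $E\subset K$ be the countable field generated by $E_0$ and the entries of all the $\tilde\gamma$. Since $k$ is uncountable and algebraically closed, the embedding of $E_0$ extends to an embedding of $E$ in $k$. So $\Gamma$ acts on $\P(k^d)$. For all nonzero $P,Q\in\Mat_d(k)$,
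\begin{equation}\label{eqn:generic}
\{x\in\Gamma \ | \ P\tilde xQ\ne0\}\text{ is open and dense in }\Gamma.
\end{equation}
To see this, note that $\Mat_d(E)$ spans $\Mat_d(k)$, so $\{T\in\Mat_d(E) \ | \ PTQ=0\}$ is a proper $E$-subspace. It is cut out by nonzero linear forms with coefficients in $E\subset K$. Hence the set in (\ref{eqn:generic}) is a nonempty union of sets as in (\ref{eqn:form}).

\subsubsection*{Third step: limits of minimal rank}
Call a pair $(P,Q)$ of nonzero matrices in $\Mat_d(k)$ a {\it limit pair}, given by the sequence $g_n\in\Gamma$, if there are $\lambda_n,\mu_n\in k^*$ with
$$\lambda_n\tilde g_n\to P,\qquad \mu_n\tilde g_n^{-1}\to Q.$$
There is a limit pair with $P$ singular. Indeed, take powers $g_n$ of $h$ with $\|\tilde g_n\|\to\infty$, and divide each of $\tilde g_n,\tilde g_n^{-1}$ by an entry of largest absolute value. As $k_0$ is locally compact, both converge along a subsequence to nonzero limits $P,Q$. Since $\det\tilde g_n=1$, we get $\det P=0$.

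Choose a limit pair $(P,Q)$, given by $g_n$, for which $\rk P+\rk Q$ is minimal. By (\ref{eqn:generic}), the symmetric set
$$Z=\{x\in\Gamma \ | \ P\tilde xQ\ne0\text{ and }P\tilde x^{-1}Q\ne0\}$$
is open and dense. For $x\in Z$, the sequence $g_nxg_n^{-1}$ gives the limit pair $(P\tilde xQ,P\tilde x^{-1}Q)$. Both of its members have rank at most $\min(\rk P,\rk Q)$, so by minimality all four ranks are equal. Therefore
\begin{equation}\label{eqn:rank}
\im(P\tilde x^{\pm1}Q)=\im P,\qquad \ker(P\tilde x^{\pm1}Q)=\ker Q\qquad\forall x\in Z.
\end{equation}
Each of these new pairs is again minimal, and its two members have the same image and the same kernel. We may thus assume that $(P,Q)$ was chosen from the start with
$$\im P=\im Q=A,\qquad \ker P=\ker Q=R.$$
The matrix $PQ$ is a limit of scalar matrices, and it is singular because $\rk P+\rk Q<2d$. So $PQ=0$, which means that $0\ne A\subset R$. On the other hand, the equality of kernels in (\ref{eqn:rank}) says that
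\begin{equation}\label{eqn:transverse}
\tilde xA\cap R=0\qquad\forall x\in Z.
\end{equation}

\subsubsection*{Fourth step: the ping-pong table}
For each $\gamma\in\Gamma$ the dense open sets $Z$ and $\gamma Z$ meet, so $\Gamma=ZZ$. In particular there are $x,y\in Z$ with $yx\in Z$. Put
$$U=A_\eps,\qquad W=\P(k^d)\setminus R_\eps.$$
Since $0\ne A\subset R$, the set $U$ is nonempty and disjoint from $W$. By (\ref{eqn:transverse}) and Lemma \ref{lem:estimates}(ii), we can fix $\eps$ so small that each of $x^{\pm1}$, $y^{\pm1}$, $(yx)^{\pm1}$ maps $U$ into $W$.

Define $Y$ as in Lemma \ref{lem:criterion}, and let $z\in Z$. The sequences $g_n$ and $g_nzg_n^{-1}$ give limit pairs whose members all have image $A$ and kernel $R$. By Lemma \ref{lem:estimates}(i),
\begin{equation}\label{eqn:Y}
g_n\in Y\quad\text{and}\quad g_nzg_n^{-1}\in Y\qquad\text{for all large }n.
\end{equation}
The three hypotheses of Lemma \ref{lem:criterion} follow.
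\begin{enumerate}
\item[(a)] By (\ref{eqn:Y}), the group $\langle Y\rangle$ contains every $z\in Z$, and hence contains $ZZ=\Gamma$.
\item[(b)] A nontrivial normal subgroup contains some $z\in Z$, by (\ref{eqn:normal}). It then contains $g_nzg_n^{-1}$, which lies in $Y$ for large $n$.
\item[(c)] Take any $s\in Y$ and put $a=xsy$. For $n\ge1$, the element $a^n=x\,s\,(yx)\,s\cdots(yx)\,s\,y$ and its inverse both map $U$ into $W$.
\end{enumerate}
The lemma gives $2^{\aleph_0}$ pairwise nonisomorphic faithful primitive actions. Each is a transitive action of a countable group, so the underlying set is countable.
\end{proof}

\begin{remark}
In the proof of (2), primitivity of $\Gamma$ served only to exclude nontrivial finite normal subgroups. These are also excluded when $\Gamma$ acts faithfully on $G$ by conjugation, since the connected group $G$ centralizes any finite group that it normalizes. The argument therefore also reproves the difficult half of \cite[Theorem 1.9]{GG:Primitive}, namely that such countable nontorsion groups are primitive.
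\end{remark}

\end{document}
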